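\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Hidden Weyl Nodes and the Exact Condition for Nodeless Anisotropic Pairing in $A_3{\rm C}_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the axial $e_g$ state of the three-band model for $A_3{\rm C}_{60}$ has a full gap. Mele and Erwin proposed this state as a nodeless three-dimensional $d$-wave superconductor. We show that it is nodeless if and only if the pair amplitude $\Delta$ and chemical potential $\mu$ satisfy $\Delta^2>(\mu+\beta)(2\beta-\mu)$, where $-\beta$ and $2\beta$ are the band energies at $L$. It is therefore gapped at any coupling for low and high fillings. Near half filling it has exactly 32 Weyl points until $\Delta$ reaches about a quarter of the bandwidth, although the band-diagonal pair amplitude vanishes nowhere on the Fermi surface. We explain this by a general formula for the weak-pairing gap on a Fermi surface with touching sheets, and obtain the subgap spectrum in closed form.
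\end{abstract}

\maketitle

Superconductivity in the alkali-doped fullerenes \cite{hebard} develops from an orbitally degenerate band. This raises the question of whether the condensate can be anisotropic and still have the full gap inferred from muon-spin relaxation \cite{uemura}. For a nondegenerate band in a cubic crystal, the complex $d$-wave state of $e_g$ symmetry vanishes wherever the Fermi surface (FS) crosses a $\langle111\rangle$ axis \cite{vg}, and these zeroes are Weyl points \cite{roy,pan}. They are avoided if the FS misses the axes \cite{abg}. Mele and Erwin \cite{me} proposed a second way to avoid them. In $A_3{\rm C}_{60}$ two sheets of the FS touch on each axis, and they concluded, from numerical spectra and an argument at the contact point, that interband pairing opens a gap everywhere. Later work has shown that interband pairing can remove nodes in two dimensions \cite{cvf,fese}, that band topology can force zeroes on a projected pair amplitude \cite{lh,ycd}, and that nodes on rotation axes can be diagnosed from symmetry labels \cite{sumita,ono}. These results do not locate the nodes throughout the zone at finite pair amplitude, and we know of no reexamination of the fulleride proposal.

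In this paper we solve for the nodes of the three-band model at every value of the pair amplitude. We obtain a necessary and sufficient condition for a full gap, which shows that the conclusion of Ref.~\cite{me} is incorrect at half filling for weak coupling. What survives is that the band-diagonal pair amplitude is bounded away from zero on the entire FS. The spectrum nevertheless has 32 Weyl points, which a projection onto the separate sheets cannot detect. We give the rule that replaces this projection for any number of bands and any range of hopping or pairing. It requires no rotational symmetry.

We first reduce the node problem to three scalar equations and derive the condition for a gap. We then treat contact points in general, count the nodes at half filling, and calculate the spectrum below the apparent gap. We work within mean-field theory for the orientationally ordered crystal, without spin-orbit coupling.

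The three $t_{1u}$ orbitals sit on an fcc lattice. The hopping matrix for the bond $(a/2)(1,1,0)$ has diagonal entries $T_1,T_2,T_3$ and an $xy$ entry $T_0$, and the other bonds follow from $T_h$ symmetry. In units of the hopping scale $t>0$, the values of Gelfand and Lu \cite{gl,em} used in Ref.~\cite{me} are $(T_0,T_1,T_2,T_3)=(-1.98,0.83,3.36,-1.91)$, and the bandwidth is $W=42$. Put ${\bf q}={\bf k}a/2$, $c_j=\cos q_j$, $s_j=\sin q_j$, and $X_1=c_2c_3$ with its cyclic permutations. The Bloch matrix has $h_{11}=4(T_3X_1+T_2X_2+T_1X_3)$, cyclically, and $h_{ij}=\beta s_is_j$ for $i\ne j$, where $\beta=-4T_0=7.92$. It is thus a diagonal matrix plus a matrix of rank one:
\begin{equation}
h-\mu={\rm diag}(g_1,g_2,g_3)+\beta\,{\bf s}\,{\bf s}^T,\qquad g_j=h_{jj}-\beta s_j^2-\mu .
\label{h}
\end{equation}
For any triple $f_j$ we write $\bar f=(f_1+f_2+f_3)/3$ and $\hat f=f_1+\omega f_2+\omega^2f_3$, with $\omega=e^{2\pi i/3}$. Then
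\begin{equation}
\bar g=\epsilon\bar X+\beta\,\overline{c^2}-\beta-\mu,\qquad
\hat g=\beta\,(\gamma\hat X+\widehat{c^2}),
\label{g}
\end{equation}
where $\epsilon=4(T_1+T_2+T_3)=9.12$ and $\gamma=4(T_3+\omega T_1+\omega^2T_2)/\beta=-2.0227-1.1066i$.

On the $\Lambda$ line, where $s_j=s$, the levels are a $\Lambda_3$ doublet and a $\Lambda_1$ singlet. Measured from $\mu$, their energies are
\begin{equation}
\xi_3=\epsilon-\mu-(\epsilon+\beta)s^2,\qquad \xi_1=\epsilon-\mu+(2\beta-\epsilon)s^2 .
\label{xi}
\end{equation}
The contact point reported at half filling, ${\bf k}=0.52(\pi/a)(1,1,1)$ \cite{me}, corresponds to $\mu\approx0.07$. Our statements about half filling will hold on the whole interval $|\mu|\le1$.

The quasiparticle energies of a singlet state are the eigenvalues of
\begin{equation}
H=\begin{pmatrix}h-\mu&\Delta D\\ \Delta D^\dagger&\mu-h\end{pmatrix},\qquad \Delta>0 .
\label{bdg}
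\end{equation}
An on-site $e_g$ field has $D={\rm diag}(d_1,d_2,d_3)$ with $\bar d=0$, and we normalize it by $\overline{|d|^2}=1$. We call it complex if the $d_j$ do not lie on one line in the complex plane. The axial state is $d_j=\omega^{j-1}$, or its conjugate. Its amplitude in the normalization of Ref.~\cite{me} is $\sqrt3\Delta$.

For any complex $e_g$ field, Eq.~(\ref{h}) lets us find the zero modes directly. Let $h_j$ be the traceless Hermitian $2\times2$ matrix with first row $(g_j,\Delta d_j)$. It obeys $h_j^2=g_j^2+\Delta^2|d_j|^2>0$. In terms of the Nambu spinors $\psi_j$ of the three orbitals, $H\psi=0$ reads $h_j\psi_j=-s_j\chi$, with $\chi=\beta\tau_z\sum_ls_l\psi_l$. Eliminating the $\psi_j$ gives $M\chi=0$, where
\begin{equation}
M=\tau_z+\sum_j\lambda_jh_j,\qquad \lambda_j=\frac{\beta s_j^2}{g_j^2+\Delta^2|d_j|^2}.
\label{M}
\end{equation}
Since $M$ is traceless and Hermitian, it is singular only when it vanishes. Its off-diagonal entry vanishes only if the $\lambda_j$ are equal, because $\sum d_j=0$ is the only real linear relation among the $d_j$. The diagonal entry then requires $\lambda_j=-1/(3\bar g)$. The nodes are therefore exactly the solutions of
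\begin{equation}
g_j^2+\Delta^2|d_j|^2=-3\beta\bar g\,s_j^2,\qquad j=1,2,3 .
\label{node}
\end{equation}
Every solution has $\bar g<0$ and all $s_j\ne0$.

Near a node, first-order perturbation theory in the two zero modes gives the Hamiltonian $\bar gM({\bf k})$. We can write $M=\sum_j[\lambda_j+1/(3\bar g)]h_j$, and the three $h_j$ are linearly independent. A solution of Eq.~(\ref{node}) with nonzero Jacobian is thus a Weyl point of charge $\pm1$.

Our first result is that {\it the axial state has a full gap if and only if}
\begin{equation}
\Delta^2>(\mu+\beta)(2\beta-\mu).
\label{main}
\end{equation}
This holds for all nearest-neighbor parameters with $\beta>0$ and $-\beta\le\epsilon\le2\beta$. These include both the values above and the first-principles fit of Ref.~\cite{em}. The condition is also sufficient for a gap in every other complex $e_g$ state.

To prove sufficiency, average Eq.~(\ref{node}) over $j$ and use $\overline{g^2}\ge\bar g^2$. At a node,
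\begin{equation}
\Delta^2\le(-\bar g)\,(\bar g+3\beta\,\overline{s^2}),
\label{bound}
\end{equation}
so both factors are positive. Since $-\overline{c^2}/2\le\bar X\le\overline{c^2}$, Eq.~(\ref{g}) and the condition on $\epsilon$ give
\begin{align}
-\bar g&=\mu+\beta-(\epsilon\bar X+\beta\,\overline{c^2})\le\mu+\beta,\nonumber\\
\bar g+3\beta\,\overline{s^2}&=2\beta-\mu-(2\beta\,\overline{c^2}-\epsilon\bar X)\le2\beta-\mu .
\label{factors}
\end{align}
Hence there is no node anywhere in the zone when Eq.~(\ref{main}) holds.

For necessity, note that on the $\Lambda$ line the axial version of Eq.~(\ref{node}) becomes
\begin{equation}
-\xi_1\xi_3=\Delta^2 .
\label{axis}
\end{equation}
The left side runs continuously from $-(\epsilon-\mu)^2$ at $\Gamma$ to $(\mu+\beta)(2\beta-\mu)$ at $L$. A node therefore exists whenever Eq.~(\ref{main}) fails. For $-\beta<\mu<2\beta$ we denote the threshold amplitude by $\Delta_c$. At $\mu=0.07$ it is $\Delta_c=11.2$, or $0.27W$.

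Equation (\ref{axis}) shows what the earlier argument missed. That argument establishes that the pairing matrix in the $\Lambda_3$ subspace is not zero. The axial field, however, changes the angular momentum about the axis by one unit, so this matrix is nilpotent. One member of the doublet pairs within the doublet. The other pairs only with the distant $\Lambda_1$ level, which shifts its zero to $\xi_3=-\Delta^2/\xi_1$ without removing it. The same nilpotent structure is known for chiral $d$-wave pairing at the Dirac point of graphene \cite{bh}, and the node on the axis is of the kind that symmetry labels can detect \cite{sumita,ono}.

We now consider contact points in general. Let $h({\bf k})$ in Eq.~(\ref{bdg}) be any smooth real symmetric matrix, and $D({\bf k})$ any smooth complex symmetric matrix. At a point of the FS let $K$ be the real null space of $h-\mu$, and let $D_K$ be the restriction of $D$ to $K$. Define
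\[
C_{\bf k}=\text{convex hull of }\{n^TDn:\ n\in K,\ |n|=1\}.
\]
On a single sheet $C_{\bf k}$ is one point, the usual projected amplitude. Where two sheets touch, $n^TDn$ traces an ellipse and $C_{\bf k}$ is the filled ellipse. We call a two-band contact conical if the three entries of the corresponding $2\times2$ block of $h-\mu$ are good local coordinates, as is generically the case.

Our second result is that {\it if all degeneracies on the FS are conical contacts, the minimum quasiparticle energy obeys}
\begin{equation}
\lim_{\Delta\to0}\frac{E_{\rm min}}{\Delta}=\min_{{\bf k}\in{\rm FS}}{\rm dist}(0,C_{\bf k}).
\label{general}
\end{equation}
{\it Moreover, any conical contact whose ellipse encloses the origin produces nodes of total charge $\pm2$, within a distance of order $\Delta$, for all small $\Delta$.} The usual formula misses this case, because the projected amplitude samples only the boundary of the ellipse.

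To derive the lower bound, take a sequence of eigenvalues $E=O(\Delta)$ with $\Delta\to0$ and with momenta converging to a point ${\bf k}$, which must lie on the FS. The bands outside $K$ shift $E$ by $O(\Delta^2)$. Up to a vanishing error, $E/\Delta$ is then an eigenvalue of
\begin{equation}
H_K=\begin{pmatrix}\alpha&D_K\\D_K^\dagger&-\alpha\end{pmatrix},
\label{HK}
\end{equation}
where $\alpha$ is the real symmetric block of $(h-\mu)/\Delta$. If $C_{\bf k}$ lies at a distance $x>0$ from the origin, we can choose the overall phase of $D$ so that ${\rm Re}\,D_K\ge x$. Then
\begin{equation}
H_K\tau_x+\tau_xH_K=2\,{\rm Re}\,D_K\ge2x ,
\label{anti}
\end{equation}
and the expectation value in an eigenvector shows that every eigenvalue has modulus at least $x$. This step makes no assumption about the degeneracies.

For the upper bound, observe that $E/\Delta\to|n^TDn|$ at a nondegenerate point of the FS. At a conical contact every unit vector of $K$ is a limit of null vectors at such points. This settles the matter unless the origin is interior to $C_{\bf k}$.

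In that remaining case ${\rm Tr}(A^2D_K)=0$ for some real positive definite $A$. Multiplying $H_K$ on both sides by ${\rm diag}(A,A)$ makes $D_K$ traceless and changes the coordinates $\alpha$ linearly. It preserves the zeroes and the Chern numbers, since $A$ can be deformed to the identity through positive matrices. In a circularly polarized basis we then have
\[
\alpha=\begin{pmatrix}\xi&p\\p^*&\xi\end{pmatrix},\qquad
D_K=\begin{pmatrix}0&d_+\\d_-&0\end{pmatrix}.
\]
Here $|d_+|\ne|d_-|$, since otherwise the ellipse would be a line segment, and we may take $|d_+|>|d_-|$. With $\kappa=d_+d_-^*$,
\begin{equation}
\det H_K=(\xi^2-|p|^2+|\kappa|)^2+\xi^2(|d_+|-|d_-|)^2+2\left(|\kappa p^2|+{\rm Re}\,\kappa^*p^2\right).
\end{equation}
This vanishes only at $\xi=0$, $p^2=-\kappa$. On a large sphere in $(\xi,p)$ space we can therefore send $d_-$ to zero without closing the gap. Eliminating the paired states near the origin then leaves a two-level Hamiltonian with diagonal entries $\pm\xi$ and off-diagonal entry proportional to $p^2$. The Chern number on the sphere is consequently $\pm2$. The full problem has the same Chern number on the corresponding small sphere in ${\bf k}$ space, because its low-energy block converges uniformly there and the remote bands are gapped throughout the ball. The ball must contain nodes, which completes the proof.

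At the contact point of $A_3{\rm C}_{60}$, $K$ is the plane normal to ${\bf s}$. To first order the block of $h-\mu$ has mean $\bar g$ and half-splitting $|\hat g|/3$. By Eq.~(\ref{g}), its Jacobian with respect to ${\bf q}$ is
\begin{equation}
J=\frac{(\epsilon+\beta)\,\beta^2|2-\gamma|^2\,|cs|^3}{3\sqrt3},
\label{J}
\end{equation}
so the contact is conical. For the axial field $d_+=1$ and $d_-=0$, and the ellipse is a circle of radius $1/2$ about the origin.

Longer-range hopping or pairing cannot move the center of this ellipse. The trace of $D_K$ is invariant under the threefold rotation, so it vanishes for every $e_g$ field. No $e_g$ field whatever gives a weak-pairing gap of order $\Delta$ on such a FS. An $a_g$ admixture $D\to D+d_0$ does move the center. For the axial state the nodes survive at small $\Delta$ whenever $|d_0|<1/2$. For real $d_0>1/2$, Eq.~(\ref{anti}) applied to the full matrix gives a gap of at least $(d_0-\frac12)\Delta$. The threshold $a_g$ weight in the pair field is thus exactly $1/5$.

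We turn to the complete set of nodes. Our third result is that {\it for $|\mu|\le1$ and every $0<\Delta<\Delta_c$, the axial state has exactly 32 nodes, all of them Weyl points.} Eight lie on the $\Lambda$ lines, and each of these has three satellites of the opposite charge.

Equation (\ref{node}) depends on ${\bf q}$ only through ${\bf c}$. Since ${\bf q}$ and ${\bf q}+\pi(1,1,1)$ are equivalent, each pair of solutions $\pm{\bf c}\ne0$ represents eight points of the zone. The solutions with $\hat c=0$ obey Eq.~(\ref{axis}). Here $\xi_1$ is positive and increasing in $s^2$, while $\xi_3$ is decreasing. There is therefore one simple root, which gives eight nodes.

For $\hat c\ne0$ we introduce
\begin{gather}
z=3\bar c\,\hat c/\hat c^{*2},\qquad r=|z|,\qquad\rho=|\hat c|^2/9,\qquad \nu=\beta+\mu,\nonumber\\
b_1=\tfrac13(\gamma-2)(z-z_1),\qquad b_2=-\tfrac23(1+\gamma)(z-z_2),
\end{gather}
with $z_1=(1+\gamma)/(\gamma-2)$ and $z_2=(2\gamma-1)/(2\gamma+2)$. Each pair $(z,\rho)$ with $z\neq0$ corresponds to three pairs $\pm{\bf c}$, and so to 24 points of the zone. A real triple satisfies $\overline{f^2}=\bar f^2+\frac29|\hat f|^2$ and $\widehat{f^2}=2\bar f\hat f+\frac13\hat f^{*2}$. We also have $\bar X=\rho(r^2-1)$ and $\hat X=\frac13\hat c^{*2}(1-z)$. It follows that
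\begin{equation}
\overline{c^2}=\rho(r^2+2),\qquad
\bar g=\rho\,[(\epsilon+\beta)r^2+2\beta-\epsilon]-\nu,\qquad
\hat g=-\beta\hat c^{*2}b_1 .
\label{gz}
\end{equation}
The hatted component of Eq.~(\ref{node}) becomes
\begin{equation}
\beta\,\hat c^{\,4}b_1^{*2}+3\bar g\,\hat c^{*2}b_2=0 .
\label{hat}
\end{equation}
Since $\bar g<0$ and $z_1\ne z_2$, neither $b_1$ nor $b_2$ vanishes at a solution. Define
\begin{gather*}
V=|b_1|^2/|b_2|,\qquad P=r^2/V,\qquad Q=1/V,\qquad S=|b_2|/V,\\
Y=3\beta+(\epsilon+\beta)P+(2\beta-\epsilon)Q,\qquad Z=1+P+2Q+2S .
\end{gather*}
The modulus of Eq.~(\ref{hat}) gives $\bar g=-3\beta\rho V$. Together with its phase (for $z\neq0$) and the mean of Eq.~(\ref{node}), this yields
\begin{equation}
\rho=\frac{\nu}{VY},\qquad
\Phi(z)\equiv\frac{b_1^2b_2}{z^2}>0,\qquad
\Delta^2=9\beta^2\nu\,\frac{Y-\nu Z}{Y^2}.
\label{param}
\end{equation}
The steps are reversible, and Eq.~(\ref{node}) itself guarantees $c_j^2<1$. All off-axis nodes with $z\ne0$ therefore lie on a single plane curve, $\Phi>0$, which is independent of both $\mu$ and $\Delta$.

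To follow this curve we need the constants
\begin{gather*}
z_1=0.3612\,e^{i31.9^\circ},\quad z_2=1.8282\,e^{-i23.6^\circ},\quad z_2-z_1=1.6504\,e^{-i34.0^\circ},\\
|b_1|=1.3907\,|z-z_1|,\qquad |b_2|=1.0045\,|z-z_2|,\\
\arg\Phi=78.0^\circ+2\arg(1-z_1/z)+\arg(z-z_2),
\end{gather*}
and the identity
\begin{equation}
V(Y-\nu Z)=(\epsilon-\mu)r^2-\epsilon-2\mu+(2\beta-\mu)V-2(\beta+\mu)|b_2| .
\label{sign}
\end{equation}
We divide the $z$ plane into three regions.

For $r\le1/2$ we have $|b_1|<1.20$ and $|b_2|>1.333$, so $V<0.811|b_2|$. Expression (\ref{sign}) decreases with $\mu$, and at $\mu=-1$ it is less than $-4.5$. It would give $\Delta^2<0$, so this region contains no nodes.

For $1/2\le r\le|z_2|$, write $\arg\Phi=-125.6^\circ+2\arg(1-z_1/z)+\arg(1-z/z_2)$. The last two terms together are at most $2\arcsin(|z_1|/r)+\arcsin(r/|z_2|)$ in modulus. This bound is convex in $r$, and it is below $113^\circ$ at both ends of the interval. Thus $\Phi$ is never positive here.

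For $r>|z_2|$, put $z=z_2+\ell e^{i\phi}$. Now $|2\arg(1-z_1/z)|<22.8^\circ$, so the curve is confined to the sector $-101^\circ<\phi<-55^\circ$, and $\arg\Phi$ has opposite signs on its two edges. Every direction in this sector makes an acute angle with both $z_2$ and $z_2-z_1$. Hence $r^2\ge\ell^2+3.34$ and $|z-z_1|^2\ge\ell^2+2.72$, and
\[
d\ln\Phi=(1+\eta)(d\ln\ell+i\,d\phi),\qquad
\eta=\frac{2z_1(z-z_2)}{z(z-z_1)},\qquad |\eta|\le\frac{0.723\,\ell}{\ell^2+2.72}<0.22 .
\]
It follows that $\arg\Phi$ increases strictly with $\phi$. The curve is a single arc $\phi(\ell)$ running from $z_2$ to infinity. Using a prime for $d/d\ln\ell$ along the arc, we have $|1+i\phi'|<1.03$, since $(1+\eta)(1+i\phi')$ is real.

It remains to show that $\Delta^2$ is monotonic on this arc. Let $m=(\ln|b_1|)'$. Then $|m|\le1.03\,\ell/\sqrt{\ell^2+2.72}$, and $2m-2(\ln r)'={\rm Re}[\eta(1+i\phi')]$ is less than $0.23$ in modulus. Using also $S/P=|b_2|/r^2<0.28$, we obtain
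\begin{align*}
P'&=[1-2m+2(\ln r)']\,P\ge0.77P,\\
Q'&=(1-2m)\,Q\ge-m^2P/r^2\ge-0.1P,\\
S'&=(2-2m)\,S\ge-0.02P .
\end{align*}
In particular $Y'>0$. Next, Eq.~(\ref{sign}) evaluated at $\mu=6$, with $V\ge1.92(\ell^2+2.72)/\ell$, gives
\[
V(Y-13.92Z)\ge3.12\ell^2-9.1\ell-10.7+51/\ell\ge3.12\ell^2-14.77\ell+23.3>0,
\]
where we used $51/\ell\ge34-5.67\ell$. For $|\mu|\le1$ we therefore have $Y>\nu Z$ and $2Z/Y-1/\nu<0.032$. Differentiating Eq.~(\ref{param}),
\[
-\frac{Y^2(\Delta^2)'}{9\beta^2\nu^2}=Z'-\Big(\frac{2Z}{Y}-\frac1\nu\Big)Y'\ge Z'-0.032\,Y'\ge(0.35-0.18-0.04)P>0 .
\]
As $\ell\to0$ we have $Y\to3\beta$ and $Z\to1$, so $\Delta^2\to\nu(3\beta-\nu)=\Delta_c^2$. As $\ell\to\infty$, $\Delta^2\to0$. Each $\Delta$ between $0$ and $\Delta_c$ thus selects exactly one $z$, which gives the remaining 24 nodes.

The three conditions (\ref{param}) fix $\rho$, $\phi$ and $\ell$, each with a nonzero derivative, so the off-axis nodes have nonzero Jacobian. The axial nodes do as well. Their root along the axis is simple, and the hatted component of Eq.~(\ref{node}) has the nonzero linear term $-2\beta(1+\gamma)\bar g\,\bar c\,\hat c$. All 32 nodes are therefore Weyl points, with charges independent of $\Delta$. For small $\Delta$ each contact point carries total charge $\pm2$. This must be shared between one axial node and three equivalent satellites, so their charges are opposite. The pattern is the one familiar from trigonal warping in bilayer graphene \cite{mf}.

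None of these nodes is visible in the projected amplitude. For $|\mu|\le1$ we claim that
\begin{equation}
x_0\equiv\min\{|n^TDn|:\ {\bf k}\in{\rm FS},\ n\in K,\ |n|=1\}>0 .
\label{x0}
\end{equation}
Otherwise $h-\mu$ would have a null vector with components $n_j=\pm1$. Then $g_jn_j=-\beta s_j({\bf s}\cdot n)$ and $3\bar g=-\beta({\bf s}\cdot n)^2$, so Eq.~(\ref{node}) would hold with $\Delta=0$. If $\bar g<0$ this is impossible. On the axis $\xi_1\xi_3\ne0$, and off the axis we have found $Y-\nu Z\ne0$ in both regions where solutions can lie. If $\bar g=0$, all the $g_j$ vanish, and Eq.~(\ref{gz}) gives $\hat c=0$ or $z=z_1$. The second choice would require $\overline{c^2}>1$, because $(\epsilon-\mu)|z_1|^2<\epsilon+2\mu$. The first is a contact point on $\Lambda$, where ${\bf s}\cdot n\ne0$, contrary to $\bar g=0$. This proves Eq.~(\ref{x0}), and the circle at the contact point shows that $x_0\le1/2$.

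We can now find the spectrum below the apparent gap $x_0\Delta$. Away from the mirror planes $s_j=0$, a degeneracy on the FS requires all $g_j=0$ by Eq.~(\ref{h}), so it is one of the eight contact points. At a degeneracy on a mirror plane, $K$ is spanned by vectors on disjoint sets of orbitals, and taking the convex hull adds nothing to the values of $n^TDn$. By Eq.~(\ref{anti}), states with fixed $E/\Delta<x_0$ therefore accumulate only at the contact points as $\Delta\to0$. They lie within $O(\Delta)$ of these points, since farther out at most one band is near $\mu$ and its projected amplitude tends to $1/2$.

In this region Eq.~(\ref{HK}) applies with $d_+=1$ and $d_-=0$. Restoring energy units, the upper branch lies above $\Delta$, and the lower branch lies below $E$ when
\[
|p|^4-2|p|^2(E^2+\xi^2)+(\xi^2-E^2)(\xi^2-E^2+\Delta^2)<0 .
\]
The roots in $|p|^2$ are $E^2+\xi^2\pm[\Delta^2E^2-(\Delta^2-4E^2)\xi^2]^{1/2}$, and the smaller one is negative for $|\xi|<E$. We integrate the allowed area of the $p$ plane over $\xi$, multiply by eight, and divide by $J$ and by the zone volume $4\pi^3$. The number of states below $E$, per molecule and spin, is
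\begin{equation}
{\cal N}(E)=\frac{2}{\pi^2J}\left[\frac{\Delta^2E^2\arccos(-2E/\Delta)}{\sqrt{\Delta^2-4E^2}}+\frac23E^3\right][1+o(1)] .
\label{dos}
\end{equation}
For $E\ll\Delta$ this gives a density of states $2\Delta E/(\pi J)$, linear in energy as if there were line nodes. It crosses over to the quadratic law of separate Weyl points at still lower energies, which vanish faster than $\Delta$. At half filling $J\approx445$ and the prefactor in Eq.~(\ref{dos}) is $4.6\times10^{-4}$. The subgap weight is of order $(\Delta/W)^2$ relative to the normal state, so a ${\bf k}$-integrated numerical spectrum can easily appear fully gapped.

These results apply to whatever $\mu$ and $\Delta$ the gap equation selects, and an axial solution exists for any on-site $e_g$ attraction. When $x_0>0$ the pairing susceptibility diverges logarithmically at low temperature, while the free energy grows quadratically at large $\Delta$. There is thus a minimum with $\Delta\ne0$ along the axial direction. This direction is the fixed set of a threefold rotation combined with a gauge transformation, so the minimum solves the full $e_g$ gap equation. For $\mu<-\beta$ or $\mu>2\beta$, Eqs.~(\ref{bound}) and (\ref{factors}) exclude solutions of Eq.~(\ref{node}) even at $\Delta=0$, so $x_0>0$ there too. The band energies at the $X$ point extend from $-24.4$ to $17.76$. The model therefore has a strictly nodeless $d$-wave solution at arbitrarily weak attraction for $-24.4<\mu<-7.92$ and for $15.84<\mu<17.76$. At these fillings the FS misses the threefold axes, as in the mechanism of Ref.~\cite{abg}.

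For comparison with experiment we take $t=0.0146$ eV \cite{em}. A true gap near half filling would then require $\Delta>0.16$ eV, far above the measured gaps of a few meV. On the other hand, the small weight in Eq.~(\ref{dos}) means that an apparently activated response \cite{uemura} does not by itself exclude the axial state. The two possibilities separate only at the lowest temperatures, where the axial state has a small power-law heat capacity and the $a_g$ state has none.

We have not reconsidered the competition between pairing channels, which for equal couplings favors the $a_g$ state \cite{me}. Because the nodes carry topological charge, small changes of the hopping or pairing cannot remove them, although spin-orbit coupling may inflate them into Bogoliubov Fermi surfaces \cite{abt}. Their fate under orientational disorder is not addressed by this analysis.

\begin{thebibliography}{99}
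\bibitem{hebard} A. F. Hebard {\it et al.}, Nature {\bf 350}, 600 (1991).
\bibitem{uemura} Y. J. Uemura {\it et al.}, Nature {\bf 352}, 605 (1991).
\bibitem{vg} G. E. Volovik and L. P. Gor'kov, Sov. Phys. JETP {\bf 61}, 843 (1985).
\bibitem{roy} B. Roy, S. A. A. Ghorashi, M. S. Foster, and A. H. Nevidomskyy, Phys. Rev. B {\bf 99}, 054505 (2019).
\bibitem{pan} Z. Pan, C. Lu, F. Yang, and C. Wu, arXiv:2411.06932.
\bibitem{abg} D. F. Agterberg, V. Barzykin, and L. P. Gor'kov, Phys. Rev. B {\bf 60}, 14868 (1999).
\bibitem{me} E. J. Mele and S. C. Erwin, arXiv:cond-mat/9209011.
\bibitem{cvf} A. V. Chubukov, O. Vafek, and R. M. Fernandes, Phys. Rev. B {\bf 94}, 174518 (2016).
\bibitem{fese} D. F. Agterberg, T. Shishidou, J. O'Halloran, P. M. R. Brydon, and M. Weinert, Phys. Rev. Lett. {\bf 119}, 267001 (2017).
\bibitem{lh} Y. Li and F. D. M. Haldane, Phys. Rev. Lett. {\bf 120}, 067003 (2018).
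\bibitem{ycd} J. Yu, Y.-A. Chen, and S. Das Sarma, arXiv:2109.02685.
\bibitem{sumita} S. Sumita, T. Nomoto, K. Shiozaki, and Y. Yanase, arXiv:1811.08627.
\bibitem{ono} S. Ono and K. Shiozaki, arXiv:2102.07676.
\bibitem{gl} M. P. Gelfand and J. P. Lu, Phys. Rev. Lett. {\bf 68}, 1050 (1992).
\bibitem{em} S. C. Erwin and E. J. Mele, arXiv:cond-mat/9402004, Eq.~(4) and Tables I and II.
\bibitem{bh} A. M. Black-Schaffer and C. Honerkamp, J. Phys.: Condens. Matter {\bf 26}, 423201 (2014).
\bibitem{mf} E. McCann and V. I. Fal'ko, Phys. Rev. Lett. {\bf 96}, 086805 (2006).
\bibitem{abt} D. F. Agterberg, P. M. R. Brydon, and C. Timm, Phys. Rev. Lett. {\bf 118}, 127001 (2017).
\end{thebibliography}

\end{document}
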